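# Rank-decreasing transductions characterise bounded rankwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk and Ohlmann proved that a transduction whose inputs have bounded treewidth is rank-decreasing if and only if it is contained in a transduction definable in counting monadic second-order logic. We determine exactly how far this equivalence extends. For a class of finite relational structures, of any arity, it holds for all transductions with inputs in the class if and only if the class has bounded rankwidth. Along the way we prove their main conjecture: structures of bounded rankwidth have definable tree decompositions. This was recently shown for graphs by Siebertz, whose theorem we do not use.

## 1. Introduction

A recurring goal in the study of monadic second-order logic is to describe its expressive power without mentioning formulas. For languages, the description is recognisability. For transductions, Bojańczyk and Ohlmann [5] proposed a description based on rank, which measures how much a subset of a structure interacts with its complement. A transduction is *rank-decreasing* if subsets of small rank in the input keep small rank in the output. Their main theorem says that, for inputs of bounded treewidth, these are the transductions contained in definable ones. They also show that this fails when the inputs are grids.

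Two questions are raised in [5]. Does the theorem hold for all structures of bounded rankwidth? Does it fail for every class of unbounded rankwidth?

The first question comes down to defining a tree decomposition inside the structure being decomposed. For graphs, this was done for bounded treewidth by Bojańczyk and Pilipczuk [6], for bounded linear cliquewidth by Bojańczyk, Grohe and Pilipczuk [4], and, following work of Kalampakas on rankwidth two [15], for bounded cliquewidth by Siebertz [19]. The last result is the closest to ours. Combined with the argument of [5], it answers the first question for graphs. These results do not cover relations of higher arity, for which [5] leaves open even the case of a ternary relation of bounded linear rankwidth.

We answer both questions positively, for every finite relational vocabulary. The proof has three parts.

The first part concerns submodularity. The proof in [19] depends on the submodularity of cut-rank in graphs, and the rank used for higher arities comes with no such inequality. We encode each relation as a polynomial and take the cut-rank of its matrix of second derivatives. The resulting function is submodular, definable, and asymptotically equivalent to rank. Mixed second derivatives were used to measure communication, in a different setting, by Abelson [1].

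The second part constructs definable decompositions. It shares several ideas with [15, 19]: an induction on the order of cuts, the merging of well-connected sets in the manner of Hliněný and Oum [14], and trees built from inclusion-minimal sides of cuts. We choose a definable family of disjoint sets, called seeds, on which the relevant cuts behave like the modules of a graph. With this choice we need neither factorisation forests nor any of the decomposition theorems above.

The third part is a counting argument for the converse. In a structure of large rankwidth, we find a highly connected set that carries more graphs than a given transduction can produce.

Section 2 gives the definitions and states the main theorem. Sections 3, 4 and 5 contain the three parts, and Section 6 lists what remains open.

## 2. Overview

Structures are finite and have finite relational vocabularies. All structures in a class have the same vocabulary. Formulas are in CMSO, that is, monadic second-order logic with modulo counting.

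**Rank.** Let $A$ be a structure with universe $V$, and let $X\subseteq V$. A relation $R$ of arity $r$ and a nonempty proper subset $D\subset[r]$ determine a 0/1 matrix, called a *flattening*. Its rows are indexed by $X^D$, its columns by $(V\setminus X)^{[r]\setminus D}$, and an entry says whether the combined tuple is in $R$. The *rank* of $X$ is the largest rank over $\mathbb Q$ of a flattening, or zero if there are none.

A 0/1 matrix of rank $N$ has at most $2^N$ distinct rows and at most $2^N$ distinct columns. Hence this rank is *asymptotically equivalent* to the one in [5]: each is bounded by a function of the other.

**Rankwidth.** A *branch decomposition* of a finite set is a graph-theoretic tree of maximum degree three whose leaves are the elements of the set. Each edge splits the set into two *sides*. The *branchwidth* of a symmetric set function is the least $k$ such that, in some branch decomposition, all sides have value at most $k$. The *rankwidth* of a structure is the branchwidth of its rank function.

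**Trees.** Elsewhere, as in [5], a *tree* over a set is a family of nonempty subsets, called nodes. It must contain the whole set and all singletons, and any two nodes must be nested or disjoint. A *sub-forest* is the root or a union of siblings. As a structure, a tree has the ternary relation "$z$ belongs to the least node containing $x$ and $y$". Sub-forests have bounded rank in this structure.

**Transductions.** A *transduction* is a set of pairs $(A,B)$ of structures with the same universe. It is:

- *rank-decreasing* if the rank of a set in $B$ is bounded by a fixed function of its rank in $A$;
- *definable* if its outputs arise by colouring the input arbitrarily with a fixed number of colours, and then defining the output relations by fixed formulas;
- *sub-definable* if it is contained in a definable transduction.

All three properties are preserved by composition. We use two results of Bojańczyk and Ohlmann.

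**Theorem 2.1** ([5, Sections 3 and 4.2]).

*(a) Sub-definable transductions are rank-decreasing.*

*(b) A transduction with tree inputs is sub-definable whenever the sub-forests of its inputs have bounded rank in the corresponding outputs.*

Our main result is the following.

**Theorem 2.2.** *For every class $\mathcal C$ of structures, the following are equivalent.*

1. *$\mathcal C$ has bounded rankwidth.*
2. *Some $\mathcal C$-to-tree transduction has an output for every structure in $\mathcal C$, and both it and its converse are sub-definable.*
3. *A transduction with inputs in $\mathcal C$ is rank-decreasing if and only if it is sub-definable.*
4. *Every rank-decreasing transduction from $\mathcal C$ to graphs is sub-definable.*

The implication 1 ⇒ 2 is the Main Conjecture of [5]. We prove 1 ⇒ 2 ⇒ 3 in Section 4. The implication 3 ⇒ 4 is immediate, and 4 ⇒ 1 is proved in Section 5.

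## 3. A submodular version of rank

### 3.1 The order of a set

For a relation $R$ of arity $r$, introduce a variable $w_{v,p}$ for each $v\in V$ and $p\in[r]$, and put
$$f_R=\sum_{(v_1,\dots,v_r)\in R} w_{v_1,1}\cdots w_{v_r,r}.$$
For distinct $p,q\in[r]$, define a $V\times V$ matrix over the field $\mathbb Q(w)$ by
$$H_{R,p,q}[u,v]=\frac{\partial^2 f_R}{\partial w_{u,p}\,\partial w_{v,q}}.$$
The *order* of $X\subseteq V$ is
$$\kappa(X)=\sum_{R}\sum_{p\ne q}\operatorname{rank} H_{R,p,q}[X,V\setminus X].$$
For a graph, this is twice the cut-rank over $\mathbb Q$.

**Theorem 3.1.** *Fix a vocabulary.*

*(a) We have $\kappa(\emptyset)=0$, $\kappa(X)=\kappa(V\setminus X)$, and*
$$\kappa(X\cap Y)+\kappa(X\cup Y)\le\kappa(X)+\kappa(Y),\tag{1}$$
$$\kappa(X\setminus Y)+\kappa(Y\setminus X)\le\kappa(X)+\kappa(Y).\tag{2}$$

*(b) For each $j$, the property $\kappa(X)\le j$ is definable.*

*(c) Order and rank are asymptotically equivalent.*

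For (c), we use a standard argument about leading monomials.

**Lemma 3.2.** *If multilinear polynomials over a field of characteristic zero span a space of dimension $N$, and their Jacobian matrix has rank $h$, then $N\le2^h$.*

*Proof.* Fix a monomial order. The span has a basis $g_1,\dots,g_N$ of monic polynomials with distinct leading monomials, and passing to this basis preserves the rank of the Jacobian. The exponent vectors of the leading monomials are distinct 0/1 vectors. If they span a space of dimension $d$, then $N\le 2^d$, since some $d$ coordinates determine the vectors of that space.

Choose a nonsingular $d\times d$ submatrix $E$ of the matrix of exponents, and consider the corresponding minor of the matrix $(x_j\,\partial g_n/\partial x_j)$. In this minor, the product of the $d$ leading monomials has coefficient $\det E\neq0$. Therefore $h\ge d$. ∎

*Proof of Theorem 3.1.* (a) Symmetry holds because $H_{R,q,p}$ is the transpose of $H_{R,p,q}$. For every square matrix $H$ over a field, the function $X\mapsto\operatorname{rank}H[X,V\setminus X]$ is submodular [16, Section 6]. This gives (1), and (2) follows by complementing $Y$.

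(b) A minor of size $j$ is nonzero if and only if some monomial of degree $j(r-2)$ has a nonzero coefficient in it. This coefficient depends only on the quantifier-free type of the elements that index the rows, the columns and the variables of the monomial. So first-order logic can test for a nonzero minor of a given size.

(c) Fix $X$ and $R$. Write $f_R=\sum_D f_D$, where $f_D$ collects the tuples whose coordinates in $X$ are exactly those in $D$. If the flattening for $D$ has rank $N$, then
$$f_D=\sum_{n=1}^N\alpha_n(x)\beta_n(y).$$
Here $x$ lists the variables $w_{u,p}$ with $u\in X$ and $p\in D$, and $y$ lists the variables $w_{v,q}$ with $v\notin X$ and $q\notin D$. The $\alpha_n$ are multilinear and linearly independent, and so are the $\beta_n$.

The contribution of $f_D$ to $H_{R,p,q}[X,V\setminus X]$ is a sum of $N$ matrices of rank at most one. The terms with $D=\emptyset$ or $D=[r]$ contribute nothing. Thus order is bounded in terms of rank.

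Conversely, let $h$ be the rank of the Jacobian of the $\alpha_n$. Lemma 3.2 gives $N\le2^h$. View the derivatives $\partial f_D/\partial x_j$ as polynomials in $y$ over $\mathbb Q(x)$. They span a space of dimension $h$, because the $\beta_n$ are independent. Applying the lemma again gives $h\le 2^{h'}$, where $h'$ is the rank of the matrix $(\partial^2f_D/\partial x_j\partial y_l)$.

The blocks of this last matrix are obtained from the matrices $H_{R,p,q}[X,V\setminus X]$, for $p\in D$ and $q\notin D$, by setting all variables other than $x,y$ to zero. Hence $h'\le\kappa(X)$ and $N\le 2^{2^{\kappa(X)}}$. ∎

### 3.2 Compositionality

For $U\subseteq V$ and a tuple $\bar c$ outside $U$, let $A[U,\bar c]$ be the structure on $U$ with one relation for each atomic formula that has constants from $\bar c$ and at least one variable. The next lemma is the usual composition method.

**Lemma 3.3.** *Suppose that $U$ has bounded order and that $\varphi(\bar Z)$ has bounded length. There are a tuple $\bar c$ of bounded length outside $U$, and boundedly many formulas $\psi_a$ of bounded length, with the following property. Once $\bar Z\setminus U$ is fixed, $A\models\varphi(\bar Z)$ is equivalent to a disjunction of some of the statements $A[U,\bar c]\models\psi_a(\bar Z\cap U)$.*

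*Proof.* By Theorem 3.1, every flattening for $U$ has boundedly many distinct columns. Choose an index for each of them, and let $\bar c$ list the elements used. Expand the substructure on $V\setminus U$ by relations saying which column a tuple has. Then $A$ is defined by quantifier-free formulas of bounded length in the disjoint union of this expansion and $A[U,\bar c]$.

By the Feferman–Vaught theorem for CMSO [10], a formula on a disjoint union is equivalent to a finite disjunction of conjunctions $\psi_a\wedge\psi'_a$, with one conjunct evaluated on each side. This gives the required formulas. ∎

## 4. Bounded rankwidth implies definable trees

Fix a vocabulary and a number $k$, and let $A$ be a structure with universe $V$. In this section, a bound in a conclusion depends only on the vocabulary, on $k$, and on the bounds in the assumptions.

### 4.1 The cost of a collection

A *collection* is a set of pairwise disjoint nonempty subsets of $V$, called its *parts*. Its order is the order of the union of its parts. To *merge* a subcollection is to replace it with that union, as a single part.

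A family of subcollections of $X$ is *defined over $X$* by a formula if it is defined in $A$ expanded with the relation "in the same part of $X$". Here subcollections are identified with their unions, and the formula may use subcollections of $X$ as parameters.

The *cost* of $X$ is the least $n$ such that a formula of length at most $n$ defines, over $X$, a tree over $X$ whose sub-forests have order at most $n$. The empty collection has cost zero. We say *cheap* for "of bounded cost". In Sections 4.1–4.4, *definable* means "defined by a formula of bounded length".

For example, if all subcollections of $X$ have bounded order, then $X$ is cheap, by the tree consisting of the root and the leaves. Our goal is the following theorem.

**Theorem 4.1.** *A partition of $V$ on which $\kappa$ has branchwidth at most $k$ is cheap.*

We begin with some closure properties.

**Lemma 4.2.** *Let $Y\subseteq X$ have bounded order. If a family $\mathcal F$ of subcollections of $Y$ is definable over $X$, then it is definable over $Y$.*

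*Proof.* Let $U$ be the union of $Y$. It has bounded rank also in $A$ expanded with the relation for $X$, since no part crosses it. Apply Lemma 3.3 to this expansion. It follows that $\mathcal F$ is definable over $Y$ if we allow an additional bounded tuple $\bar c$ of constants outside $U$. Moreover, the formula depends on $\bar c$ only through $A[U,\bar c]$.

As $\bar c$ ranges over tuples outside $U$, this structure takes boundedly many values, because the flattenings have boundedly many distinct columns. So the formula defines boundedly many families of subcollections of $Y$. For each such family other than $\mathcal F$, add as a parameter a subcollection on which it disagrees with $\mathcal F$. We can now quantify $\bar c$ existentially, requiring the correct answers on these parameters. ∎

The *torso* of a non-leaf node in a tree is the collection obtained from the node by merging each of its children.

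**Lemma 4.3.** *If a tree over $X$ is definable over $X$ and all its torsos are cheap, then $X$ is cheap.*

*Proof.* We first recall how parameters can encode a colouring of the nodes [3, 5, 7]. Every element of $\mathbb Z_5$ is a sum of two distinct nonzero elements. Working down from the root, give each node a value in $\mathbb Z_5$ so that every non-leaf node has exactly two children with nonzero values, and these values are distinct and sum to the value of the node. Call these children left and right, in increasing order of value.

The values of the leaves are parameters, and the other values are recovered by modulo counting. (To count parts, quantify over a set containing one element of each.) From a non-leaf node, go left once and then right until a leaf is reached. This map is definable and injective, so the colour of the node can be stored in that leaf.

Now let the colour of a node give the formula used for its torso, and say which parameters for its parent's torso contain it. One formula can then define the trees for all torsos. Their union is a tree over $X$, and each of its sub-forests is a sub-forest of one of them. ∎

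**Corollary 4.4.** *Among the subcollections of a fixed collection, if $Y$ has bounded order and is covered by boundedly many cheap ones, then $Y$ is cheap.*

*Proof.* If $Y$ lies in a single cheap collection, intersect that collection's tree with $Y$, and use (1) and Lemma 4.2. In general, partition $Y$ according to the first covering collection that contains a given part. The classes have bounded order by (1) and symmetry, so they are cheap. Apply Lemma 4.3 with these classes as the children of the root. ∎

### 4.2 Merging solid collections

A nonempty collection $Y$ is *solid* if it is not a union of three subcollections of order less than $\kappa(Y)$. The following lemma is a form of the lemma on titanic sets in [14].

**Lemma 4.5.** *Let $P$ be a partition of $V$ of branchwidth at most $k$. Merging a solid $Y\subseteq P$ of order at most $k$ gives a partition of branchwidth at most $k$.*

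*Proof.* We may assume $|P|\ge2$. Call $S\subseteq P$ *heavy* if $S\cap Y$ is contained in no subcollection of $Y$ of order less than $\kappa(Y)$. Supersets of heavy sets are heavy, and one of any three sets covering $P$ is heavy. By (1), a heavy $S$ satisfies $\kappa(S\cup Y)\le\kappa(S)$.

Take a branch decomposition of width at most $k$. If an edge has two heavy sides, subdivide it and attach a new leaf there. Otherwise, direct each edge towards its heavy side. No inner node is a sink, so some leaf is heavy. Its part belongs to $Y$, since otherwise every set would be heavy.

In both cases, put the merged part at the distinguished leaf, and prune the other leaves of $Y$. Every remaining edge has a side equal to $Y$, or to $S\cup Y$ for a heavy side $S$ of an original edge. ∎

### 4.3 Lattices of minimum cuts

Let $1\le i\le k$. Consider collections $\emptyset\ne Z\subseteq X$ such that $\kappa(X)=i$, and $\kappa(Y)\ge i$ whenever $Z\subseteq Y\subseteq X$. Call such a $Y$ *tight* for $(Z,X)$ if $\kappa(Y)=i$. Two parts of $X$ are in the same *cell* of $(Z,X)$ if they belong to the same tight sets.

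By (1), tight sets are closed under union and intersection. As with minimum cuts in a network [17], they are therefore the nonempty down-sets of a partial order on the cells. The least cell contains $Z$. A convex set of cells is a difference of two down-sets, so it has order at most $2i$.

**Lemma 4.6.** *Let $B\subseteq X$ have bounded order. If $B\cap C$ is cheap for every cell $C$ of $(Z,X)$, then $B$ is cheap.*

*Proof.* Call pairs of cells $a_1<b_1,\dots,a_d<b_d$ *independent* if cells from different pairs are incomparable. We first show that independence implies $d\le2i$.

We may assume $d\ge2$. By lowering $b_n$, we may also assume that no cell lies strictly between $a_n$ and $b_n$. The set $E$ of these $2d$ cells is then convex and avoids the least cell. Let $D$ be the downward closure of $E$ with $E$ removed, which is tight. Put $D_n=D\cup\{b_1,\dots,b_n\}$.

Apply (1) to $D_n$ and the tight set $(D\cup E)\setminus\{a_n,b_n\}$. Their intersection is $D_{n-1}$. Their union contains $Z$ and is not a down-set, so its order is at least $i+1$. Hence $\kappa(D_n)\ge\kappa(D_{n-1})+1$. Since $\{b_1,\dots,b_d\}$ is convex, we obtain $i+d\le\kappa(D_d)\le i+2i$, as claimed.

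Next, we refine the set of cells into convex *blocks*, in rounds, starting with a single block. In each round, choose a longest chain $c_1<\dots<c_h$ in every block. For a cell $u$ of that block, put
$$l(u)=|\{n:c_n\le u\}|,\qquad r(u)=|\{n:u\not\le c_n\}|.$$
The new blocks are the fibres of $(l,r)$, listed lexicographically. Both functions are monotone, so the fibres and the unions of initial segments of this list are convex.

Suppose that a fibre contains cells $u<v$. Then $r(u)-l(u)\ge2$, since otherwise $u$ and $v$ could be used to lengthen the chain. So $c_{l(u)+1}<c_{l(u)+2}$ is a pair in the old block that is incomparable with the entire fibre. If a block still contained a comparable pair after $2i$ rounds, we would collect $2i+1$ independent pairs. Thus all blocks are antichains by then.

The blocks from all rounds, the initial unions and the individual cells form a tree over the cells. It is definable over $X$, using $Z$ and one parameter per round for the union of the chosen chains. All its sub-forests are convex.

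Intersect this tree with $B$ and add the singletons of $B$. The result is definable over $B$ by Lemma 4.2. Each torso either is $B\cap C$ for a cell $C$, or has only subcollections of bounded order. Lemma 4.3 completes the proof. ∎

### 4.4 The induction

Theorem 4.1 is the case $i=0$ of the following proposition.

**Proposition 4.7.** *Let $0\le i\le k+1$, and let $P$ be a partition of $V$ of branchwidth at most $k$. Suppose that every bipartition of $P$ of order less than $i$ has a side of cost at most $c$. Then the cost of $P$ is bounded in terms of $c$.*

The proof is by downward induction on $i$, and takes the rest of Section 4.4.

For $i=k+1$, direct each edge of a branch decomposition of width at most $k$ away from a side of cost at most $c$. At a sink, $P$ is covered by at most three such sides and at most one further part, which has order at most $k$. Apply Corollary 4.4.

For $i=0$, the subcollections of order zero form a Boolean algebra, whose atoms are definable. Consider an atom and merge its complement, if nonempty. This complement has order zero and is therefore solid. By Lemma 4.5 and the case $i=1$, the resulting partition is cheap, and hence so is the atom. All unions of atoms have order zero, so Lemma 4.3 applies.

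Now let $1\le i\le k$. By the induction hypothesis, it suffices to find a cheap side in every bipartition $(X,X')$ of order $i$.

If one side contains a subcollection of order less than $i$ and cost greater than $c$, then the complement of that subcollection has cost at most $c$. The other side is then cheap by Corollary 4.4. So assume that all subcollections of $X$ or $X'$ of order less than $i$ have cost at most $c$. If $X'$ is not solid, it is cheap by the same corollary. We therefore assume that $X'$ is solid, and prove that $X$ is cheap.

#### Pieces and quotients

Call a subcollection of $X$:

- a *piece* if its order is at most $i$;
- *small* if it is contained in a subcollection of $X$ of order less than $i$, and *large* otherwise;
- *robust* if it is not a union of three small sets.

These notions are definable over $X$. Large sets have order at least $i$, and robust pieces are solid. A set of bounded order that is not robust is cheap, by Corollary 4.4. From (1) and (2), we get two rules for pieces $Y,Y'$.

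**(U)** If $Y\cap Y'$ is large, then $Y\cap Y'$ and $Y\cup Y'$ are pieces.

**(D)** If $Y'\setminus Y$ is large, then $Y\setminus Y'$ is a piece.

A *quotient* is a collection obtained from a piece by merging zero or more disjoint robust pieces contained in it. The resulting parts are its *merged parts*. A subcollection of a quotient that has order at most $i$ is again a quotient. From here on, the induction hypothesis is used only through the next claim.

**Claim 4.8.** *A quotient $Q$ is cheap if all its proper subcollections of order at most $i$ are cheap.*

*Proof.* Let $Q$ come from the piece $Y$. If $Y$ is small, then $Q=Y$ is cheap. Suppose that $Y$ is large.

We check that $P\setminus Y$ is solid. If $S\subseteq P\setminus Y$ has order less than $i$, then $X\setminus S$ is large, so (2) gives $\kappa(S\setminus X)<i$. A cover of $P\setminus Y$ by three such sets would therefore contradict the solidity of $X'$.

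Add to $Q$ the part obtained by merging $P\setminus Y$. This partition of $V$ has branchwidth at most $k$, by repeated use of Lemma 4.5. In a bipartition of order at most $i$, one side is a proper subcollection of $Q$ or consists of the new part alone. That side is cheap. Apply the induction hypothesis and Corollary 4.4. ∎

**Claim 4.9.** *Let $z$ be a merged part of a quotient $Q$. Suppose that every subcollection of order at most $i$ contained in a cell of $(\{z\},Q)$ is cheap. Then $Q$ is cheap.*

*Proof.* By Lemma 4.6, it is enough to show that the cells are cheap. The least cell is $\{z\}$. For another cell $C$, let $D$ be the union of the cells strictly below it. Both $D$ and $D\cup C$ are tight, so merging $D$ in $D\cup C$ gives a quotient.

Consider a proper subcollection of this quotient of order at most $i$. If it contains the part $D$, then it is tight and cannot split $C$, so it consists of that part alone. Otherwise it is contained in $C$. In both cases it is cheap. Claim 4.8 and Corollary 4.4 show that $C$ is cheap. ∎

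#### Finding seeds

A *seed* of a piece $K$ is a robust set $S\subseteq K$ that is not split by any piece $Y$ for which $Y\setminus K$ is large.

**Claim 4.10.** *A piece $K$ that has no seed is cheap.*

*Proof.* We may assume that $K$ is robust. We first find a set $Z\subseteq K$, with boundedly many parts, that is not a union of two small sets. This is an analogue of the bounded covers of tangles in [12].

For $S\subseteq X$, let $m(S)$ be the least order of a set between $S$ and $X$. By (1), there is a greatest set $\overline S$ attaining this minimum. Adding to $S$ a part outside $\overline S$ increases $m$. If $S$ is small, then $m(S)<i$ and $\overline S$ is small.

Start with $Z_0=\emptyset$. To obtain $Z_{n+1}$ from $Z_n$, consider every partition of $Z_n$ into two small sets $S,S'$, and add a part of $K$ outside $\overline S\cup\overline{S'}$. By induction, every partition of $Z_n$ into two small sets satisfies $m(S)+m(S')\ge n$. So we can take $Z=Z_{2i}$.

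Each large $Z'\subseteq Z$ gives a partition of $K$ into the cells of $(Z',K)$. Let $C$ be a class in the common refinement of these boundedly many partitions. Consider a piece $Y$ with $Y\setminus K$ large.

- If $Z\cap Y$ is large, then $K\cap Y$ is tight for $(Z\cap Y,K)$, by (U).
- Otherwise $Z\setminus Y$ is large, and $K\setminus Y$ is tight for $(Z\setminus Y,K)$, by (D).

In neither case does $Y$ split $C$. Since $K$ has no seed, $C$ is not robust. It has bounded order, being an intersection of boundedly many cells, and so it is cheap. Now undo the refinements one at a time, using Lemma 4.6 for each. ∎

A *host* is a piece $H$ containing a piece $K$ such that $K$ has a seed and $H\setminus K$ is large.

**Claim 4.11.** *Pieces that are not hosts are cheap, and so are inclusion-minimal hosts.*

*Proof.* Let $Y$ be a piece that is not a host. By Claim 4.10, we may assume that it has a seed. Take a minimal piece $K\subseteq Y$ that has a seed. It is cheap by Claims 4.10 and 4.8. Since $Y\setminus K$ is small, $Y$ is cheap by Corollary 4.4. The second assertion follows from the first and Claim 4.8. ∎

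Choose a maximal family $(H_j)_{j\in J}$ of pairwise disjoint minimal hosts. For each $j$, choose a piece $K_j\subseteq H_j$ with $H_j\setminus K_j$ large, and a seed $S_j$ of $K_j$. From now on, "seed" refers to these sets $S_j$. A piece disjoint from all $H_j$ is not a host, and is therefore cheap. In particular, we may assume $J\neq\emptyset$.

The family of seeds is definable over $X$, with parameters $\bigcup_j S_j$ and $K^*=\bigcup_jK_j$. Indeed, two parts in $\bigcup_jS_j$ belong to different seeds if and only if they are separated by a piece $Y$ with $Y\setminus K^*$ large. No such piece splits a seed, and every $H_j$ is such a piece.

**Claim 4.12.** *A quotient is cheap if it has at most one merged part and its other parts belong to no seed.*

*Proof.* By Claim 4.9, the case of one merged part follows from the case of none. So let $Y$ be a piece disjoint from all seeds. We may assume that it is large. Since $H_j\setminus Y$ contains $S_j$, repeated use of (D) shows that removing any family of the $H_j$ from $Y$ leaves a piece.

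Choose a maximal $I\subseteq J$ such that $B=Y\setminus\bigcup_{j\in I}H_j$ is large. If $I=J$, then $B$ is not a host. Otherwise $B$ is covered by some $H_j$ and a small set. In both cases $B$ is cheap.

One cell of $(B,Y)$ is $B$. Every other cell is contained in some $H_j$, because $Y\setminus H_j$ is tight for each $j\in I$. All cells are therefore cheap, and Lemma 4.6 applies. ∎

#### The tree of seeds

The *trace* of a piece that splits no seed is the set of indices of the seeds it contains. Let $\mathcal J$ be the family of nonempty traces. It contains $J$ and all singletons. Two sets *overlap* if they intersect and are not nested. By (U) and (D), $\mathcal J$ contains the union, intersection and differences of any two overlapping members.

A family with these properties is called *weakly partitive*. Its *strong* members, those that overlap no member, form a tree. The theorem of Chein, Habib and Maurer [9] says that each non-leaf node of this tree satisfies one of the following conditions.

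- **Prime:** no union of at least two, but not all, of its children belongs to $\mathcal J$.
- **Linear or complete:** its children can be ordered so that the union of every nonempty interval belongs to $\mathcal J$.

For $I\in\mathcal J$, rule (U) gives a least piece $\langle I\rangle$ containing the seeds indexed by $I$. This piece is disjoint from the other seeds, and it is monotone in $I$. If $I,I'\in\mathcal J$ are disjoint, then $\langle I\rangle\setminus\langle I'\rangle$ is a piece by (D). Minimality then shows that $\langle I\rangle$ and $\langle I'\rangle$ are disjoint.

Thus the sets $\langle I\rangle$ for strong $I$, together with $X$ and the singletons, form a tree over $X$. It is definable over $X$, because pieces and seeds are. By Lemma 4.3, it remains to show that its torsos are cheap.

The torso of $\langle\{j\}\rangle$ is a piece contained in $H_j$, so it is cheap. If $X\ne\langle J\rangle$, then the torso of $X$ is cheap by Claim 4.12.

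Finally, let $I$ be strong with children $I_1,\dots,I_n$, and let $Q$ be the torso of $\langle I\rangle$. This is a quotient with merged parts $\langle I_1\rangle,\dots,\langle I_n\rangle$, whose other parts belong to no seed.

Suppose that $I$ is prime. A proper subcollection of $Q$ of order at most $i$ cannot contain all merged parts, by minimality of $\langle I\rangle$. By primality, it contains at most one. Claims 4.12 and 4.8 show that $Q$ is cheap.

Otherwise, order the children as in the second condition. The piece $\langle I_1\cup\dots\cup I_a\rangle$ contains the first $a$ merged parts and is disjoint from the others. It is therefore tight for $(\{\langle I_1\rangle\},Q)$. Hence every cell contains at most one merged part, and Claims 4.12 and 4.9 show that $Q$ is cheap.

This proves Proposition 4.7, and with it Theorem 4.1. ∎

### 4.5 Rank-decreasing implies sub-definable

We prove 1 ⇒ 2 in Theorem 2.2. Let $\mathcal C$ have bounded rankwidth. By Theorem 3.1, the function $\kappa$ has bounded branchwidth on $\mathcal C$. Apply Theorem 4.1 to the partition into singletons. For each $A\in\mathcal C$, we get a tree $T_A$ whose sub-forests have bounded rank in $A$, and which is defined by one of finitely many formulas with set parameters.

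A colouring can supply the formula and its parameters. If they do not define a tree, we output the tree with only a root and leaves. Hence $\{(A,T_A):A\in\mathcal C\}$ is sub-definable. Its converse is sub-definable by Theorem 2.1(b).

For 2 ⇒ 3, we argue as in [5]. Let $\beta$ be the transduction from item 2, and let $\alpha$ be rank-decreasing with inputs in $\mathcal C$. Write composition from left to right. The transduction $\beta^{-1};\alpha$ has tree inputs and is rank-decreasing by Theorem 2.1(a), so it is sub-definable by Theorem 2.1(b). Hence $\alpha\subseteq\beta;(\beta^{-1};\alpha)$ is sub-definable. The other direction of item 3 is Theorem 2.1(a).

## 5. Unbounded rankwidth implies a counterexample

The argument for grids in [5] compares the number of graphs on the universe with the number of colourings. In a general structure, the highly connected region may be tiny compared with the universe. We must therefore bound the number of colourings that have different effects on that region.

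Fix a vocabulary, and let $s$ be the number of matrices $H_{R,p,q}$. Singletons have order at most $s$.

**Lemma 5.1.** *Let $\tau$ be a definable transduction with graph outputs, and let $j\ge s$. For every structure $A$ of sufficiently large rankwidth, there is a graph $G$ on its universe such that $(A,G)\notin\tau$, and every set $X$ with $\kappa(X)\le j$ has rank at most $5\kappa(X)+1$ in $G$.*

The lemma gives 4 ⇒ 1 by diagonalisation. Suppose that $\mathcal C$ has unbounded rankwidth, and list the definable transductions from its vocabulary to graphs as $\tau_1,\tau_2,\dots$. Apply the lemma to $\tau_e$ with $j=s+e$, obtaining a pair $(A_e,G_e)$ with $A_e\in\mathcal C$. The set of these pairs is not sub-definable. It is rank-decreasing, because a set of order $d$ in $A_e$ has rank at most $5d+1$ in $G_e$ unless $e<d$, and the exceptions involve only finitely many finite structures.

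*Proof of Lemma 5.1.* We find a set $W$ that meets the small side of each low-order cut in few elements, and a cover of the universe by $o(|W|^2)$ such sides. We then count outputs.

**Step 1. Flats.** A *tangle of order $\theta$* is a family $\mathcal T$ consisting of one side of every bipartition of $V$ of order less than $\theta$, such that no three members cover $V$ and no member is the complement of a singleton. For symmetric submodular functions, the largest order of a tangle is the branchwidth [18, 11]. By Theorem 3.1, we may take a tangle whose order $\theta>j$ is as large as we wish.

Following [11], let $\rho(S)$ be the least order of a member of $\mathcal T$ containing $S$, or $\theta$ if there is none. This function is monotone, with $\rho(\emptyset)=0$, $\rho(\{v\})\le s$ and $\rho(V)=\theta$. It is also submodular. When one argument has value $\theta$, this follows from monotonicity. Otherwise it follows from (1), since the union or intersection of two members of $\mathcal T$ is in $\mathcal T$ whenever its order is less than $\theta$.

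The *closure* of $S$ is $\{v:\rho(S\cup\{v\})=\rho(S)\}$. It has the same value of $\rho$ as $S$, and it is the closure of some at most $\rho(S)$ elements of $S$. Call $F$ a *flat* if it equals its closure and $\rho(F)\le j$. Flats are closed under intersection, and $\rho$ is strictly increasing on them. A flat $F$ equals any member of $\mathcal T$ witnessing $\rho(F)$, so $\kappa(F)\le j$.

**Step 2. Packing and covering.** Call a sequence of elements *sparse* if every flat $F$ contains at most $5\rho(F)+1$ of its entries. An element occurs at most $5s+1$ times in such a sequence. Take a longest sparse sequence, let $W$ be its set of entries, and let $n$ be its length plus two. Then
$$\frac{n-2}{5s+1}\le |W|\le n.$$

We claim that $V$ is covered by $M=O_j(n^{3/2}\log n)$ flats. The proof combines duality with $\varepsilon$-nets, as in the method of Alon and Kleitman [2]. Put $\varepsilon=n^{-3/2}$.

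Suppose that some probability distribution on $V$ gives every flat probability at most $\varepsilon$, and sample $n$ entries independently. If the result is not sparse, then for some $d\le j$ there are $d$ entries whose closure is a flat containing $4d+2$ further entries. The probability of this is at most
$$\sum_{d=0}^j n^{5d+2}\varepsilon^{4d+2}=\sum_{d=0}^j n^{-d-1}<1.$$
So a sparse sequence of length $n$ exists, a contradiction. By the minimax theorem, there is therefore a distribution on flats under which every element is covered with probability at least $\varepsilon$.

Consider the set system whose points are the flats and whose sets are $\{F:v\in F\}$, for $v\in V$. If $F_1,\dots,F_d$ are shattered, then the successive intersections $F_1\cap\dots\cap F_a$ strictly decrease. Hence the VC-dimension is at most $j+1$. The $\varepsilon$-net theorem [13] gives $O_j(\varepsilon^{-1}\log(2/\varepsilon))$ points meeting every set of probability at least $\varepsilon$. This proves the claim.

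Since $\theta=\rho(V)\le jM$, the number $n$ tends to infinity with $\theta$.

Choose subsets $P_1,\dots,P_M$ of the covering flats that have order at most $j$, still cover $V$, and have least total size. They are pairwise disjoint: if two intersected, then (2) would allow one to be replaced by its difference with the other. Each contains at most $5j+1$ elements of $W$. Thus $\Omega(n^2)$ pairs of elements of $W$ have their ends in different sets $P_a$. Call these *crossing pairs*.

**Step 3. Counting outputs.** Let $\varphi(x,y,\bar Z)$ be the edge formula of $\tau$, where $\bar Z$ is the colouring and $x,y$ are treated as singleton sets. By Lemma 3.3, the restrictions of assignments to a set $P_a$ fall into at most $t$ classes, such that exchanging one restriction for another in its class never changes the truth of $\varphi$. The number $t$ depends only on $\tau$ and $j$.

Given a colouring, record its class on each $P_a$ when neither $x$ nor $y$ lies there. For each $u\in W$, also record the two classes obtained on the set containing $u$ by placing just $x$, or just $y$, at $u$. Exchanging restrictions one set at a time shows that these records determine the output on all crossing pairs. So the outputs of $\tau$ realise at most
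$$t^{M+2n}=2^{o(n^2)}$$
patterns on crossing pairs, out of $2^{\Omega(n^2)}$.

For large $\theta$, some pattern is missed. Let it be the edge set of $G$. If $\kappa(X)\le j$, then $X$ or its complement lies in a flat $F$ with $\rho(F)\le\kappa(X)$. That side contains at most $5\kappa(X)+1$ elements of $W$. All vertices outside $W$ are isolated, which gives the required bound on the rank. ∎

This completes the proof of Theorem 2.2.

## 6. Some questions

**Relations on sets.** Bojańczyk [3] conjectures definable decompositions also for structures whose relations take sets as arguments, such as hypergraphs. Our proof does not cover these, since Theorem 3.1 uses tuples of bounded length. Is their rank also asymptotically equivalent to a definable submodular function?

**Outputs in the same class.** The counterexamples of Section 5 output graphs. It is suggested in [5] that one might find counterexamples whose outputs belong to the input class. We have not proved this stronger statement.

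**Counting.** Our decompositions use modulo counting only to colour the nodes of a tree, in Lemma 4.3. Campbell and Köhler [8] obtain the tree of a laminar family without counting, and the decompositions of graphs in [19] are also free of counting. We expect that their method removes counting from Theorem 2.2, but have kept to the logic used in [5].
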